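\documentclass[12pt]{article}

\usepackage{amsfonts, amssymb, amsmath, amsthm}
\usepackage{fullpage}

\newcommand{\cP}{{\mathcal P}}
\newcommand{\ux}{{\underline x}}
\newcommand{\ox}{{\overline x}}
\newcommand{\uU}{{\underline U}}
\newcommand{\bbN}{{\mathbb N}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\numberwithin{equation}{section}

\title{A short proof of pattern formation for hysteresis with
diffusive thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In a reaction-diffusion model of two-phenotype bacteria with non-ideal
relays, slow diffusion of the thresholds creates arbitrarily many
permanent sign changes in the state of the relays. This was shown by
Gurevich and Rachinskii. We give a short proof of both of their
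theorems, with explicit constants. It rests on two upper bounds for the
heat equation and on the fact that a uniform state of the relays
propagates backward in time.
\end{abstract}

\section{Introduction}

The phenotype of a bacterium may depend on the past of its environment.
In the experiments of Novick and Weiner~\cite{NW}, genetically identical
cells of {\em E.~coli} remained in different states under the same
conditions, according to their earlier exposure to an inducer. A basic
model of such memory is the non-ideal relay, which switches on at one
threshold and off at a lower one. Parabolic equations with identical
relays distributed in space go back to~\cite{HJ,Vis}.

In the model of~\cite{FGMR,GR13}, the thresholds differ between bacteria
and are themselves subject to diffusion. Gurevich and Rachinskii
established its well-posedness in~\cite{GR13}. In~\cite{GR14} they
proved that it forms patterns: if the diffusion is slow and the
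population starts near the largest threshold, then the phenotype, as a
function of the threshold, acquires many sign changes and keeps them
forever. Their later paper~\cite{GR15} finds asymptotics of the pattern
for special initial data, using the approximation lemmas of~\cite{GR14}.

The proof in~\cite{GR14}, the only one known to us, has two parts. First,
the normalized density of bacteria is approximated by the fundamental
solution of the heat equation. This involves three auxiliary problems,
and it requires either waiting until the nutrients are nearly exhausted
or assuming that they are scarce from the start. Second, the fronts
between the phenotypes are followed through their motion and collisions,
and those which survive are counted by induction.

The objective of this paper is to prove the same theorems without either
part. No approximation is needed, because it suffices to show that
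little mass lies {\em outside} a suitable interval. For this, an upper
bound with an arbitrary constant factor will do, since the factor is
absorbed by widening the interval. No fronts need to be followed,
because one can argue backward in time. If all relays in the interval
are in the same state at some moment, then a look at the maximum of the
input shows that they were in that state earlier, when they carried most
of the mass. They would then have driven the input out of its range.
This yields one sign change for each time scale, independently of the
other scales. Both theorems of~\cite{GR14} follow by choosing the scales
in geometric progression.

Several ideas are taken from~\cite{GR14}: the use of intervals that
carry most of the mass for a long time, the comparison with the heat
equation, the contradiction with the boundedness of the input, and the
role of one half of the total mass (Lemma~5.5 there). Reading the state
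of relays from past extrema of the input is standard in the theory of
the Preisach model~\cite{May}. No lemma of~\cite{GR14} is used.

Section~\ref{secModel} describes the model, and Section~\ref{secMain}
states the results. Section~\ref{secHeat} contains the two bounds for the
density. In Section~\ref{secOne} we obtain one permanent sign change, and
in Section~\ref{secMany} we deduce the two theorems.

\section{Model description}\label{secModel}

\subsection{Model assumptions}

Two phenotypes, $1$ and $-1$, feed on two different nutrients, which are
not replenished. The total amount of nutrients is $v(t)$, and the share
of the first one is $1/2+w(t)$. A bacterium with threshold $x$ takes the
phenotype $1$ when $w$ reaches $x$, and the phenotype $-1$ when $w$
reaches $-x$. The bacteria with threshold $x$ have density $u(x,t)$ and a
common phenotype $r(x,t)$. Random changes of the threshold are modeled
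by diffusion with a coefficient $D>0$. The thresholds range over a fixed
interval $[\ux,\ox]\subset(0,1/2)$, and we set
$$
L=\ox-\ux\in(0,1/2),\qquad \mu=1/2-\ox>0 .
$$

\subsection{Rigorous model setting}

Let $w$ be continuous, and let $r_0:[\ux,\ox]\to\{-1,1\}$ be given. The
{\em non-ideal relay} with thresholds $\pm x$ is defined as follows. If
$|w|<x$ on $[0,t]$, then $r(x,t)=r_0(x)$. Otherwise
$r(x,t)=\operatorname{sign}w(\theta)$, where $\theta$ is the last moment
in $[0,t]$ with $|w(\theta)|\ge x$. Two properties are immediate:
\begin{enumerate}
\item[(R1)] if $w(t)\ge x$, then $r(x,t)=1$;
\item[(R2)] if $w<x$ on $[s,t]$ and $r(x,t)=1$, then $r(x,s)=1$.
\end{enumerate}

A function with values $\pm1$ is {\em simple} if, for some partition
$\ux=\xi_0<\dots<\xi_m=\ox$, it is constant on each $(\xi_{k-1},\xi_k]$
and takes opposite values on neighboring intervals. The points
$\xi_1,\dots,\xi_{m-1}$ are its {\em sign changes}. Thus a simple
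function that is not constant on an open interval has a sign change in
that interval.

With the notation
$$
\uU(t)=\int_\ux^\ox u(x,t)\,dx,\qquad
\cP(t)=\int_\ux^\ox u(x,t)\,r(x,t)\,dx,
$$
the model reads
\begin{equation}\label{eqSystem}
\left\{
\begin{aligned}
& u_t=Du_{xx}+\left(\tfrac12+wr\right)vu,\qquad
  u_x|_{x=\ux}=u_x|_{x=\ox}=0,\\
& \dot v=-\left(\tfrac12\uU+w\cP\right)v,\\
& \dot w=-\left(\tfrac14-w^2\right)\cP .
\end{aligned}
\right.
\end{equation}
The initial values $u_0,v_0,w_0,r_0$ of $u,v,w,r$ satisfy
\begin{equation}\label{eqIC}
0\le u_0\in W_2^1(\ux,\ox),\quad \int_\ux^\ox u_0\,dx=1,\quad
v_0\ge0,\quad |w_0|\le\ox,\quad r_0\ \text{is simple}.
\end{equation}
The problem is invariant under the substitution $(w,r)\mapsto(-w,-r)$.

\subsection{Well-posedness}

Let $Q_T=(\ux,\ox)\times(0,T)$, and let $W_2^{2,1}(Q_T)$ be the space of
functions $u$ with $u,u_x,u_{xx},u_t\in L_2(Q_T)$.

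\begin{definition}
A {\em solution} is a triple $(u,v,w)$ satisfying
\eqref{eqSystem}--\eqref{eqIC} such that, for every $T>0$, we have
$u\in W_2^{2,1}(Q_T)$, $v,w\in C^1[0,T]$, and
$r\in C([0,T];L_2(\ux,\ox))$.
\end{definition}

In particular, $\cP$ is continuous and the equation for $w$ holds at
every moment. We quote the following result of~\cite{GR13} in the form
in which it is recalled in~\cite[Section~2.3]{GR14}.

\begin{theorem}
Problem \eqref{eqSystem}--\eqref{eqIC} has exactly one solution, and
$r(\cdot,t)$ is simple for every $t\ge0$.
\end{theorem}

We also use the standard {\em comparison principle}: if
$z\in W_2^{2,1}(Q_T)$ satisfies the Neumann conditions, $z(\cdot,0)\le0$,
and $z_t\le Dz_{xx}+cz$ with a bounded $c$, then $z\le0$. (Multiply by
$\max\{z,0\}$, integrate by parts, and apply Gronwall's inequality.)

The solution satisfies
\begin{equation}\label{eqBounds}
u\ge0,\qquad |w|\le\ox,\qquad \uU\ge1,\qquad 0\le v\le v_0e^{-\mu t}.
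\end{equation}
These bounds are also from~\cite{GR13}, and they are quickly checked. The
comparison principle gives $u\ge0$, and $v\ge0$ because its equation is
linear in $v$. Whenever $\ox<|w|<1/2$, all relays are in the state
$\operatorname{sign}w$, so that $w\dot w\le0$. Hence $|w|\le\ox$ and
$\mu\le\frac12+wr\le1$. Integrating the equation for $u$ now gives
$\dot\uU=-\dot v\ge\mu v\uU\ge0$, which implies the last two bounds.

\section{Main results}\label{secMain}

The initial density is assumed to be concentrated near $\ox$ in the sense
that, for some $\varepsilon>0$,
\begin{equation}\label{eqData}
u_0(x)\le\varepsilon\quad\text{for}\quad \ux<x<\ox-\varepsilon .
\end{equation}
The next two statements are Theorems~3.1 and~3.2 of~\cite{GR14}. The
first concerns times of order $D^{-1}$, and the second concerns times of
order $1$.

\begin{theorem}\label{t1}
Let $N\in\bbN$ and $v_0\ge0$. One can choose $D_*,\varepsilon_*>0$ and
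$$
\tau_1>\tau_2>\dots>\tau_N>0,\qquad \ux<x_1<x_2<\dots<x_N<\ox,
$$
depending only on $N$ and $v_0$, with the following property. Whenever
$0<D<D_*$ and \eqref{eqData} holds with $0<\varepsilon<\varepsilon_*$,
the function $r(\cdot,t)$ has at least $N-i+1$ sign changes in
$[x_i,\ox)$ for all $t\ge\tau_i/D$ and $i=1,\dots,N$.
\end{theorem}

\begin{theorem}\label{t2}
There are infinite sequences $0<t_1<t_2<\cdots$ and $0<y_1<y_2<\cdots$
and positive numbers $D_*=D_*(N)$, $v_*=v_*(N)$,
$\varepsilon_*=\varepsilon_*(D)$ with the following property. Whenever
$N\in\bbN$, $0<D<D_*$, $0\le v_0<v_*$, and \eqref{eqData} holds with
$0<\varepsilon<\varepsilon_*$, the function $r(\cdot,t)$ has at least $i$
sign changes in $[\ox-D^{1/2}y_i,\,\ox)$ for all $t\ge t_i$ and
$i=1,\dots,N$.
\end{theorem}

We derive both from a statement about a single time scale $T$.

\begin{theorem}\label{t3}
Let $0\le v_0\le V$ and $A=16e^{V/\mu}$. Assume that \eqref{eqData} holds
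and that
\begin{equation}\label{eqT}
T\ge 8/\mu,\qquad \varepsilon\le DT\le (L/A)^2 .
\end{equation}
Then, for every $t\ge T$, the function $r(\cdot,t)$ has a sign change in
the interval
$$
\left(\ox-A\sqrt{DT},\ \ox-A^{-1}\sqrt{DT}\right).
$$
\end{theorem}

\section{Upper bounds from the heat equation}\label{secHeat}

\begin{lemma}\label{lHeat}
Let $0\le v_0\le V$ and $K=e^{V/\mu}$, and let \eqref{eqData} hold. Then,
for $t>0$,
\begin{equation}\label{eqHeat}
u(x,t)\le K\left(\frac1L+\frac1{\sqrt{\pi Dt}}\right),\qquad
\int_\ux^\ox(\ox-x)^2u(x,t)\,dx\le K(\varepsilon+2Dt).
\end{equation}
\end{lemma}

\begin{proof}
Let $h$ solve $h_t=Dh_{xx}$ with the Neumann conditions and
$h(\cdot,0)=u_0$. Then $h\ge0$ and $\int_\ux^\ox h\,dx=1$. Put
$g(t)=\int_0^tv(s)\,ds$, so that $g\le V/\mu$ by~\eqref{eqBounds}. Since
$\frac12+wr\le1$, the function $z=u-e^gh$ satisfies
$z_t\le Dz_{xx}+vz$ and $z(\cdot,0)=0$. Hence $u\le Kh$, and it remains
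to prove~\eqref{eqHeat} for $h$ with $1$ in place of $K$.

The cosine coefficients of $u_0$ are at most $2/L$ in absolute value.
Therefore the Fourier series of $h$ gives
$$
h(x,t)\le\frac1L+\frac2L\sum_{n=1}^\infty e^{-Dt(\pi n/L)^2}
\le\frac1L+\frac2L\int_0^\infty e^{-Dt(\pi\xi/L)^2}\,d\xi
=\frac1L+\frac1{\sqrt{\pi Dt}} .
$$
For $m(t)=\int_\ux^\ox(\ox-x)^2h(x,t)\,dx$, two integrations by parts
yield
$$
\dot m(t)=2D\big(1-Lh(\ux,t)\big)\le2D .
$$
Finally, the thresholds $x\ge\ox-\varepsilon$ contribute at most
$L\varepsilon$ to $m(0)$, and by~\eqref{eqData} the others contribute at
most $L^3\varepsilon$. As $L<1/2$, we get $m(0)\le\varepsilon$.
\end{proof}

\section{Proof of Theorem~\ref{t3}}\label{secOne}

\subsection{Observation moments}

Set $\lambda=\sqrt{DT}$, $a=\ox-A\lambda$, and $b=\ox-\lambda/A$.
By~\eqref{eqT}, we have $\ux\le a<b<\ox$, $\lambda\le L$, and
$\varepsilon\le\lambda^2$. Recall that $A=16K$ and $K\ge1$.

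For $t\ge T/2$, the first bound in~\eqref{eqHeat} gives
$u\le2K/\lambda$, whence
\begin{equation}\label{eqRight}
\int_b^\ox u(x,t)\,dx\le\frac{2K}{A}=\frac18,\qquad t\ge T/2 .
\end{equation}
The second bound and Chebyshev's inequality give
\begin{equation}\label{eqLeft}
\int_\ux^a u(x,t)\,dx\le\frac{3K\lambda^2}{(A\lambda)^2}\le\frac18,
\qquad 0<t\le T .
\end{equation}
Thus $(a,b)$ carries most of the mass at all moments $t\in[T/2,T]$.

\subsection{Backward propagation of a uniform state}

Let $J\subset[\ux,\ox]$ be an interval. Since $u\ge0$ and $\uU\ge1$,
\begin{equation}\label{eqMajority}
r(\cdot,t)\equiv1\ \text{on}\ J\quad\Longrightarrow\quad
\cP(t)\ge1-2\int_{[\ux,\ox]\setminus J}u(x,t)\,dx .
\end{equation}

\begin{lemma}\label{lBack}
Let $T/2\le s\le t$. If $r(\cdot,t)\equiv1$ on $(a,b)$, then
$r(\cdot,s)\equiv1$ on $(a,b)$.
\end{lemma}

\begin{proof}
Let $\theta$ be a point at which $w$ attains its maximum over $[s,t]$. If
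$w(\theta)\le a$, the assertion follows from~(R2).

Let $w(\theta)>a$. Then $r(x,\theta)=1$ for all $x\in[\ux,b)$. Indeed,
for $x\le w(\theta)$ this is~(R1), and for $w(\theta)<x<b$ it is~(R2) on
the time interval $[\theta,t]$. By~\eqref{eqMajority} with $J=[\ux,b)$
and by~\eqref{eqRight}, we have $\cP(\theta)>0$, and so
$\dot w(\theta)<0$. At a maximum point this is possible only if
$\theta=s$. Hence $r(\cdot,s)\equiv1$ on $[\ux,b)$.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{t3}}

Suppose that $r(\cdot,t)$ is constant on $(a,b)$ for some $t\ge T$. By
the symmetry $(w,r)\mapsto(-w,-r)$, we may assume that the constant
is~$1$. By Lemma~\ref{lBack}, $r(\cdot,s)\equiv1$ on $(a,b)$ for all
$s\in[T/2,T]$. For these $s$, relations
\eqref{eqRight}--\eqref{eqMajority} give $\cP(s)\ge1/2$. Since
$\frac14-w^2\ge\frac14-\ox^2\ge\mu/2$, we obtain $\dot w\le-\mu/4$ on
$[T/2,T]$. Therefore
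$$
w(T/2)-w(T)\ge\mu T/8\ge1,
$$
which contradicts $|w|\le\ox<1/2$. \qed

\section{Proof of Theorems~\ref{t1} and~\ref{t2}}\label{secMany}

When $T$ is multiplied by $A^4$, the interval in Theorem~\ref{t3} moves
to an adjacent disjoint interval. It remains to choose the constants.

\subsection{Proof of Theorem~\ref{t1}}

Take $V=v_0$ and set
$$
\tau_j=L^2A^{-4j},\qquad x_j=\ox-LA^{1-2j},\qquad
D_*=\mu\tau_N/8,\qquad \varepsilon_*=\tau_N .
$$
For $D<D_*$, $\varepsilon<\varepsilon_*$, and $j=1,\dots,N$, the value
$T=\tau_j/D$ satisfies~\eqref{eqT}. By Theorem~\ref{t3}, there is a sign
change in $(x_j,x_{j+1})$ for all $t\ge\tau_j/D$. If $t\ge\tau_i/D$, this
applies to $j=i,\dots,N$ and gives $N-i+1$ distinct sign changes in
$[x_i,\ox)$. \qed

\subsection{Proof of Theorem~\ref{t2}}

Take $V=1$ and, for $j=0,1,2,\dots$, set
$$
t_j=8A^{4j}/\mu,\qquad y_j=A\sqrt{t_j},\qquad
v_*=1,\qquad D_*=(L/y_N)^2,\qquad \varepsilon_*=Dt_1 .
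$$
For $D<D_*$, $\varepsilon<\varepsilon_*$, and $j=1,\dots,N$, the value
$T=t_j$ satisfies~\eqref{eqT}. As $A^{-1}\sqrt{t_j}=y_{j-1}$,
Theorem~\ref{t3} gives a sign change in
$(\ox-D^{1/2}y_j,\,\ox-D^{1/2}y_{j-1})$ for all $t\ge t_j$. If
$t\ge t_i$, this applies to $j=1,\dots,i$ and gives $i$ distinct sign
changes in $[\ox-D^{1/2}y_i,\,\ox)$. \qed

\begin{remark}
The proof gives more than the two statements. In Theorem~\ref{t2}, the
amount of nutrients need not be small: any $V>0$ can serve as $v_*$, with
$t_j$ and $y_j$ depending on $V$. In Theorem~\ref{t1}, the explicit values
of $D_*$ and $\varepsilon_*$ show that, for all $t\ge\tau_1/D$, the number
of sign changes is at least
$$
\left\lfloor\frac{1}{4\ln A}\,
\ln\frac{L^2}{\max\{\varepsilon,\,8D/\mu\}}\right\rfloor,
\qquad A=16e^{v_0/\mu}.
$$
The constants are not optimized, and the method does not give the precise
positions of the sign changes, which are studied in~\cite{GR15}.
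\end{remark}

\end{document}
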